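# Out of equilibrium thermal Casimir effect between Brownian conductors beyond the Debye-Hückel approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two plates of interacting Brownian ions, held at different temperatures and driven by in-plane fields. Existing formulas for the force between them come from linearising the density dynamics. Starting from the full many-body Langevin equations, we prove that the linear theory becomes exact at large separation $L$, at fixed density and coupling, for the whole probability distribution of the normal and lateral forces. The proof gives an error bound and applies from the charge relaxation time, of order $L$, almost up to the diffusion time, of order $L^2$. Its only input is a screening inequality for one isolated plate in equilibrium. We prove that inequality at every density for a class of soft-core ions. The generating function of all force cumulants follows in closed form.

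## Introduction

Casimir forces between bodies at different temperatures are usually obtained from fluctuating electrodynamics, which takes each body to be a linear medium [1]. Plates containing Brownian charges offer a microscopic alternative [2]. For this model Lu, Dean and Podgornik [3] computed the mean and variance of the force at two temperatures. Dean, Lu, Maggs and Podgornik [4] then computed the mean normal and drag forces between driven plates at a common temperature. These calculations linearise the equation for the ionic density, as does later work on driven electrolytes [5,6].

The linearisation is supported by simulations [4] and by power counting [5]. In equilibrium, Mayer expansions and screening sum rules give the mean far-field force beyond it [7]. Out of equilibrium we know of no derivation that controls the discarded terms. Even the statics is delicate. Rigorous results on the fluid phase of jellium concern the three-dimensional plasma [8] or the planar logarithmic plasma [9]. The central limit theorem of [10] for planar gases with a $1/r^s$ interaction requires small $s$.

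Here we control the nonlinear terms. We show that they leave every far-field cumulant of the force unchanged, for any fixed temperature difference and drive. In particular, the weights with which the two temperatures enter are not renormalised by ionic correlations. We also obtain the joint distribution of the forces, which contains the far-field results of [3,4] as special cases. The result holds at any coupling for which each plate obeys a static screening inequality, and it is unconditional for the ions for which we prove that inequality. It concerns a long plateau in time, and we do not treat the limit $t\to\infty$ at fixed $L$.

Three existing tools are used. The first is the Bochner identity for birth-death processes [11]. Kondratiev, Kuna and Ohlerich [12] used it to obtain a spectral gap for integrable potentials $u$ with $1-e^{-u}$ positive definite (see also [13]). We keep a positive term that is discarded in that argument, and find that it encodes perfect screening. The second is the transport method, with its commutator estimates, for log and Coulomb gases [10,14]. The third is the transfer of exponentially small probabilities by Girsanov's formula, familiar from hydrodynamic limits [15].

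## The model

Two parallel square plates with periodic boundary conditions are a distance $L$ apart. Their area is $S=\ell^2L^2$, with $\ell\ge1$. Plate $\alpha=1,2$ has temperature $T_\alpha=1/\beta_\alpha$ and carries $N_\alpha=\bar\rho_\alpha S$ ions of charge $q_\alpha$ on a uniform neutralising background. Its density modes are $\rho_{\alpha,\mathbf k}=\sum_je^{-i\mathbf k\cdot\mathbf x_{\alpha j}}$, where $\mathbf k\in k_0\mathbb Z^2$ and $k_0=2\pi/\sqrt S$.

We give the ions a size $a$ through the form factor $(1+a^2k^2)^{-1}$. The in-plane Coulomb interaction is then $g(\mathbf x)=S^{-1}\sum_{\mathbf k}\tilde g(k)e^{i\mathbf k\cdot\mathbf x}$, with
$$\tilde g(k)=\frac1{2\epsilon k(1+a^2k^2)^2}.\tag{1}$$
The zero mode only adds a constant to the energy, and we set $\tilde g(0)=\tilde g(k_0)$. The energy is $H=T_1U_1+T_2U_2+W$, where
$$U_\alpha=\sum_{i<j}u_\alpha(\mathbf x_{\alpha i}-\mathbf x_{\alpha j}),\qquad W=\frac{q_1q_2}S\sum_{\mathbf k\ne0}\tilde g(k)e^{-kL}\rho_{1,\mathbf k}\rho_{2,-\mathbf k}.\tag{2}$$
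In each plate $u=u_c+u_s$. Here $u_c=\beta q^2g$ is the Coulomb part. The optional term $u_s\ge0$ is an even $C^2$ repulsion with $|\nabla^ju_s|\le C(a+|\mathbf x|)^{-2-j}$ for $j=0,1,2$. The ions move according to
$$d\mathbf x_{\alpha j}=(\mathbf w_\alpha-\beta_\alpha D_\alpha\nabla_{\alpha j}H)\,dt+\sqrt{2D_\alpha}\,d\mathbf B_{\alpha j},\tag{3}$$
where the $\mathbf B_{\alpha j}$ are independent Brownian motions and $\mathbf w_\alpha$ is the drift caused by a uniform applied field. As in [3], we write $v_\alpha=D_\alpha\beta_\alpha\bar\rho_\alpha q_\alpha^2/\epsilon$.

At $t=0$ each plate is in the equilibrium state it would have alone, so the initial law is $P_0\propto e^{-U_1-U_2}$. By translation invariance, $P_0$ is stationary for eq. (3) when $W$ is removed.

In terms of $\psi_{\alpha,\mathbf Q}=q_\alpha\sqrt{\tilde g(Q)/S}\,\rho_{\alpha,\mathbf Q}$, the normal force $-\partial W/\partial L$ and the lateral force on plate 1 are
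$$\mathbf f=(f_\perp,\mathbf f_\parallel)=\sum_{\mathbf Q\ne0}(Q,\,i\mathbf Q)\,e^{-QL}\,\psi_{1,\mathbf Q}\psi^*_{2,\mathbf Q}.\tag{4}$$

We use units with $a=D_1=1$ and take $L$ large at fixed microscopic parameters. Let $\Lambda=\max(\ell,\ln L)$. We assume $L\ge\Lambda^{2\kappa}$, where the large exponent $\kappa$ is fixed at the end. Then $\ln S\le3\Lambda$. The following conventions apply throughout.

- Constants $C$ may change from line to line, but do not depend on $L,\ell,t$ or $\kappa$.
- $A\lesssim A'$, or $A=O^*(A')$, means $|A|\le\Lambda^CA'$.
- A quantity is *negligible* if it is at most $S^Ce^{-\Lambda^2/C}$, which is smaller than any power of $1/L$.
- *Low* modes have $0<Q\le Q_*=\Lambda^2/L$. Their number is $\lesssim1$.

Since $|\psi_{\alpha,\mathbf k}|\le S^C$ always, modes with $k>Q_*$ contribute negligibly to the sums below that contain a factor $e^{-kL}$.

## Dynamics of the charge modes

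For a given plate, introduce the derivative
$$\partial_{\mathbf Q}=\sum_je^{-i\mathbf Q\cdot\mathbf x_j}\,i\mathbf Q\cdot\nabla_j,\qquad\partial_{\mathbf Q}\rho_{\mathbf k}=(\mathbf Q\cdot\mathbf k)\rho_{\mathbf k+\mathbf Q}.\tag{5}$$
By Itô's formula the drift of $\rho_{\mathbf Q}$ is $-(DQ^2+i\mathbf Q\cdot\mathbf w)\rho_{\mathbf Q}+\beta D\,\partial_{\mathbf Q}H$. Define
$$\omega=\bar\rho Q^2\tilde u_c(Q),\qquad\gamma=D\omega=\frac{vQ}{2(1+Q^2)^2},\qquad Y_{\mathbf Q}=(Q^2-\omega)\rho_{\mathbf Q}-\partial_{\mathbf Q}U.\tag{6}$$
With $\bar\alpha$ denoting the other plate, we obtain the exact equation
$$d\psi_{\alpha,\mathbf Q}=-\left[(\gamma_\alpha+i\mathbf Q\cdot\mathbf w_\alpha)\psi_{\alpha,\mathbf Q}+\gamma_\alpha e^{-QL}\psi_{\bar\alpha,\mathbf Q}\right]dt-\gamma_\alpha(r_{\alpha,\mathbf Q}+r'_{\alpha,\mathbf Q})\,dt+dM_{\alpha,\mathbf Q}.\tag{7}$$
The remainders are
$$r_{\alpha,\mathbf Q}=q_\alpha\sqrt{\frac{\tilde g(Q)}S}\,\frac{Y_{\alpha,\mathbf Q}}{\omega_\alpha},\qquad r'_{\alpha,\mathbf Q}=-\sum_{\mathbf k\ne0,-\mathbf Q}\frac{\mathbf Q\cdot\mathbf k}{Q^2}\sqrt{\frac{\tilde g(k)}{\tilde g(Q)}}\,e^{-kL}\,\frac{\rho_{\alpha,\mathbf k+\mathbf Q}}{N_\alpha}\,\psi_{\bar\alpha,-\mathbf k}.\tag{8}$$
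The noises $M$ are martingales. They have no covariation between plates, and within a plate
$$dM_{\mathbf Q}\,dM^*_{\mathbf Q'}=2T\sqrt{\gamma(Q)\gamma(Q')}\;\hat{\mathbf Q}\cdot\hat{\mathbf Q}'\,\frac{\rho_{\mathbf Q-\mathbf Q'}}N\,dt.\tag{9}$$

The far-field Debye-Hückel theory drops $r$, $r'$ and the terms $\mathbf Q\ne\mathbf Q'$ of eq. (9). Let $\phi$ be the stationary Gaussian solution of that linear equation, and let $\mathsf C_{\alpha\alpha'}=\langle\phi_{\alpha,\mathbf Q}\phi^*_{\alpha',\mathbf Q}\rangle$. Stationarity requires
$$\mathsf C_{\alpha\alpha}+e^{-QL}\,\mathrm{Re}\,\mathsf C_{12}=T_\alpha,\qquad(1+i\Delta)\mathsf C_{12}=-e^{-QL}\,\frac{v_1\mathsf C_{22}+v_2\mathsf C_{11}}{v_1+v_2},$$
where $\Delta=\mathbf Q\cdot(\mathbf w_1-\mathbf w_2)/(\gamma_1+\gamma_2)$. The solution is
$$\mathsf C_{\alpha\alpha}=T_\alpha+nT_*,\qquad\mathsf C_{12}=-nT_*(1-i\Delta)e^{QL},\tag{10}$$
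with
$$T_*=\frac{v_1T_2+v_2T_1}{v_1+v_2},\qquad n=\frac1{(1+\Delta^2)e^{2QL}-1}.\tag{11}$$
We denote by $\mathbf f^{\rm G}$ the force (4) evaluated on Gaussian modes with this covariance, independent apart from $\phi_{-\mathbf Q}=\phi_{\mathbf Q}^*$, and with the far-field value
$$\Delta=2\hat{\mathbf Q}\cdot(\mathbf w_1-\mathbf w_2)/(v_1+v_2).\tag{12}$$
Our aim is to compare the true force with $\mathbf f^{\rm G}$.

## Screening in a single plate

Consider one isolated plate. Let $\varphi(\mathbf x)=\cos(\mathbf Q\cdot\mathbf x-\theta)$ and $F=\sum_j\varphi(\mathbf x_j)$. We say that the plate *screens* if, for all real $b,\theta$ and $0<Q\le1/(C\ln S)$,
$$\langle e^{bF}\rangle_0\le S^C\exp\left[\frac{Sb^2}{4\tilde u_c(Q)}\,(1+CQ\ln S)\right].\tag{13}$$
Physically, a sinusoidal potential lowers the free energy of the plate by no more than it would lower that of an ideal conductor, up to small corrections.

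**Result 1.** *Let $K=1-e^{-u}$. If $\tilde K(\mathbf k)\ge0$ for all $\mathbf k$, the plate screens at every density.*

To prove this, take first the grand canonical ensemble of configurations $X$ with activity $ze^{b\varphi(x)}$ and at most $N'$ ions. Define
$$\lambda(x,X)=z\exp\Big[b\varphi(x)-\sum_{y\in X}u(x-y)\Big]$$
for $|X|<N'$, and $\lambda=0$ for $|X|=N'$. The definition of the ensemble gives
$$\Big\langle\sum_{x\in X}A(x,X-x)\Big\rangle=\Big\langle\int dx\,\lambda(x,X)A(x,X)\Big\rangle.\tag{14}$$
Moreover $\lambda(y,X+x)=\lambda(y,X)(1-K_X)$, where $K_X=K(x-y)$ if $|X|\le N'-2$ and $K_X=1$ otherwise. Both kernels are positive semidefinite.

Write $\Psi_x=\Psi(X+x)-\Psi(X)$, and $\Psi_{xy}$ for the second difference. The auxiliary birth-death generator is $\mathcal G\Psi=\mathcal B-\mathcal D$, with $\mathcal B=\int\lambda(x)\Psi_x\,dx$ and $\mathcal D=\sum_{x\in X}\Psi_x(X-x)$. Let $[\![\,\cdot\,]\!]=\langle\iint dx\,dy\,\lambda(x)\lambda(y)\,\cdot\,\rangle$. Equation (14) yields
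$$\begin{aligned}\langle\mathcal B^2\rangle&=[\![\Psi_x\Psi_y]\!],\\ \langle\mathcal{BD}\rangle&=[\![(1-K_X)\Psi_y(\Psi_x+\Psi_{xy})]\!],\\ \langle\mathcal D^2\rangle&=\Big\langle\int\lambda\Psi_x^2\Big\rangle+[\![(1-K_X)(\Psi_x+\Psi_{xy})(\Psi_y+\Psi_{xy})]\!].\end{aligned}$$
These combine into the Bochner identity [11,12]
$$\langle(\mathcal G\Psi)^2\rangle=\Big\langle\int\lambda\Psi_x^2\Big\rangle+[\![K_X\Psi_x\Psi_y]\!]+[\![(1-K_X)\Psi_{xy}^2]\!].\tag{15}$$

The operator $\mathcal G$ is bounded and symmetric, with $-\langle A\,\mathcal G\Psi\rangle=\langle\int\lambda A_x\Psi_x\rangle$. Its kernel consists of the constants, so its range is dense among functions of zero mean. Hence $\mathrm{Var}\,A=\sup_\Psi\langle-2A\,\mathcal G\Psi-(\mathcal G\Psi)^2\rangle$. Dropping the last, non-negative term of eq. (15) and setting $j=\lambda\Psi_x$, we find
$$\mathrm{Var}\,A\le\Big\langle\sup_j\Big[2\int jA_x-\int\frac{j^2}\lambda-\iint jK_Xj\Big]\Big\rangle.\tag{16}$$

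We use eq. (16) twice. First take $A=F$, so that $A_x=\varphi(x)$.

- For $|X|\le N'-2$, drop the middle term. Since $\varphi$ is an eigenfunction of $K$ and $\int\varphi^2=S/2$, the supremum is at most $S/2\tilde K(\mathbf Q)$.
- For $|X|=N'-1$, drop the last term. By eq. (14) these configurations contribute at most $N'\,\mathrm{Prob}(|X|=N')$. This vanishes as $N'\to\infty$, because $U\ge-|X|u_c(0)/2$.

Thus $\mathrm{Var}\,F\le S/2\tilde K(\mathbf Q)$ for every $b$, once the cutoff is removed. At $b=0$ we have $\langle F\rangle=0$. Integrating twice in $b$ gives $\langle e^{bF}\rangle\le\exp[Sb^2/4\tilde K(\mathbf Q)]$ in the homogeneous grand canonical ensemble.

Second, set $b=0$, choose $z$ so that $\mathrm{Prob}(|X|\ge N)=1/2$, and let $A$ be the indicator of this event. Dropping the last term of eq. (16) and using eq. (14) gives $1/4\le N\,\mathrm{Prob}(|X|=N)$. Conditioning on $|X|=N$ therefore yields
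$$\langle e^{bF}\rangle_0\le4N\exp\big[Sb^2/4\tilde K(\mathbf Q)\big].\tag{17}$$
Finally $|\tilde K-\tilde u_c|\le\int(u_s+Cu^2)\le C\ln S$, while $\tilde u_c(Q)\ge1/CQ$. This proves eq. (13).

The hypothesis involves only the pair potential, and we give two families that satisfy it. In both, $u_c(0)\to\beta q^2/16\epsilon a$ for large $S$.

*Purely electrostatic ions, with $u_s=0$ and $u_c(0)\le1/20$.* The function $1/\tilde u_c$ is a polynomial of degree five, with non-negative coefficients, in the subadditive variable $\max(k,k_0)$. Therefore
$$1/\tilde u_c(\mathbf k+\mathbf k')\le16\,[1/\tilde u_c(\mathbf k)+1/\tilde u_c(\mathbf k')].$$
Multiplying by $\tilde u_c(\mathbf k)\tilde u_c(\mathbf k')$ and summing at fixed $\mathbf k+\mathbf k'$ gives $\widetilde{u_c^2}\le\mu\tilde u_c$, with $\mu=32u_c(0)$. By induction $0\le\widetilde{u_c^j}\le\mu^{j-1}\tilde u_c$. The exponential series then gives $\tilde K\ge\tilde u_c[1-(\cosh\mu-1)/\mu]$, which is positive for $\mu\le1.6$.

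*Ions with a stronger core, $u=-\ln(1-u_c)$ with $\beta q^2<16\epsilon a$.* This is a long-range version of a construction in [12], and $K=u_c$ is positive definite. The bounds on $u_s=u-u_c\ge0$ follow from the usual Coulomb decay $|\nabla^ju_c|\le C(1+|\mathbf x|)^{-1-j}$. In this family the contact energy can be any multiple of the thermal energy.

## The size of the nonlinear terms

We now show that screening forces the remainders (8) to be small under $P_0$. Fix a low mode $\mathbf Q$ in one plate. Up to a constant, $U=E/2+U_s$, where
$$E=\frac1S\sum_{\mathbf k\ne0}\tilde u_c(k)|\rho_{\mathbf k}|^2,\qquad U_s=\sum_{i<j}u_s(\mathbf x_i-\mathbf x_j).$$
Let $h(\mathbf k)=(\mathbf Q\cdot\mathbf k)\tilde u_c(k)$ and $\Omega(\mathbf k)=(\mathbf Q\cdot\mathbf k)h(\mathbf k)$. Let $\Omega_2(\mathbf k)=\Omega(\mathbf k+\mathbf Q)+\Omega(\mathbf k-\mathbf Q)-2\Omega(\mathbf k)$. Applying eq. (5) and symmetrising in the two density factors gives
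$$\begin{aligned}\partial_{\mathbf Q}E&=\frac1S\sum_{\mathbf k}[h(\mathbf k)-h(\mathbf k+\mathbf Q)]\,\rho_{\mathbf k+\mathbf Q}\rho_{-\mathbf k},\\ \partial_{-\mathbf Q}\partial_{\mathbf Q}E&=\frac1S\sum_{\mathbf k}\Omega_2(\mathbf k)\,|\rho_{\mathbf k}|^2,\\ \partial_{\mathbf Q}^2E&=\frac1S\sum_{\mathbf k}\big\{\Omega_2(\mathbf k)-Q^2[h(\mathbf k+\mathbf Q)-h(\mathbf k-\mathbf Q)]\big\}\,\rho_{\mathbf Q+\mathbf k}\rho_{\mathbf Q-\mathbf k}.\end{aligned}\tag{18}$$
The terms containing $\rho_0=N$ equal $-2\omega\rho_{\mathbf Q}$, $2\omega Q^2N$ and $O(Q^3|\rho_{2\mathbf Q}|)$ respectively.

Every other product $\rho_{\mathbf p}\rho_{\mathbf p'}$ has a coefficient bounded by $CQ^2\sqrt{\tilde u_c(p)\tilde u_c(p')}$ in the first line, and by $CQ^4\sqrt{\tilde u_c(p)\tilde u_c(p')}$ in the other two. For $k\ge4Q$ this follows from Taylor's theorem and $|\nabla^j\tilde u_c|\le C\tilde u_c/k^j$. For $k<4Q$ it follows from $|h|\le CQ$, $|\Omega|\le CQ^3$ and $\tilde u_c\ge1/CQ$. By the Cauchy-Schwarz inequality these terms sum to at most $CQ^2E$ and $CQ^4E$ respectively.

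For $U_s$ we work in real space. The vector field of $\partial_{\mathbf Q}$ has Lipschitz constant $Q^2$, and its derivative along $\partial_{\pm\mathbf Q}$ has Lipschitz constant at most $2Q^4$. Hence
$$|\partial_{\pm\mathbf Q}\partial_{\mathbf Q}U_s|\le CQ^4\sum_{i,j}(1+|\mathbf x_i-\mathbf x_j|)^{-2}\le CQ^4\ln S\sum_{\rm cells}N_{\rm cell}^2,$$
where the plate is divided into cells of side of order one. The last sum is at most $C(E+S)$. To see this, bound it by $\sum_{i,j}\chi(\mathbf x_i-\mathbf x_j)$, where $\chi\ge0$ exceeds one up to a cell diameter and has bounded Fourier coefficients supported in $k\le1$.

The terms $\omega Q^2N$ cancel in $\partial_{-\mathbf Q}Y_{\mathbf Q}$. So every configuration obeys
$$|\partial_{\mathbf Q}E|\le C(Q^2E+Q|\rho_{\mathbf Q}|),\qquad|\partial_{\pm\mathbf Q}Y_{\mathbf Q}|\le C\big[Q^4(E+S)\ln S+Q^3|\rho_{2\mathbf Q}|\big].\tag{19}$$

We also need two tail estimates. Since $E,U_s\ge0$, Jensen's inequality for the ideal gas gives $\langle e^{E/4}\rangle_0\le\exp\langle E/2+U_s\rangle_{\rm ideal}\le e^{CS\ln S}$. For $0<k\le2Q_*$, eq. (13) and the exponential Markov inequality give
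$$P_0(|\rho_{\mathbf k}|>R)\le S^C\exp(-R^2/\Lambda^CL).\tag{20}$$
Consequently the set $\mathcal A=\{E\le CS\ln S,\ |\rho_{2\mathbf Q}|\le L\}$ has probability at least $1-S^Ce^{-L/\Lambda^C}$.

Now start from $X\in\mathcal A$ and displace all ions along the flow $d\mathbf x_j/dy=\nabla\varphi(\mathbf x_j)$, for $|y|\le L^{3/2}$. The derivative along this flow is $d/dy=-\frac12(e^{i\theta}\partial_{\mathbf Q}+e^{-i\theta}\partial_{-\mathbf Q})$.

The definition of $E$ gives $|\rho_{\mathbf k}|\lesssim\sqrt{LE}$ for $0<k\le3Q_*$. By eq. (19), $d\sqrt E/dy\lesssim L^{-2}\sqrt E+L^{-1/2}$, so Gronwall's lemma gives $E\lesssim L^2$ along the whole flow. Next,
$$|d\rho_{2\mathbf Q}/dy|\le Q^2(|\rho_{\mathbf Q}|+|\rho_{3\mathbf Q}|)\lesssim L^{-1/2},$$
so $\rho_{2\mathbf Q}\lesssim L$ along the whole flow. With $Y=\mathrm{Re}(e^{i\theta}Y_{\mathbf Q})$ and $\nu=NQ^2/2$, it follows that
$$\frac{dF}{dy}=\nu-\frac{Q^2}2\,\mathrm{Re}(e^{2i\theta}\rho_{2\mathbf Q})=\nu+O^*(L^{-1}),\qquad\frac{dY}{dy}=O^*(L^{-2}).\tag{21}$$

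Let $X_y$ be the displaced configuration and $J_y$ the Jacobian of the flow. Since $d\ln J_y/dy=-Q^2F$, eq. (6) gives $d(U-\ln J_y)/dy=\omega F+Y$. Integrating with eq. (21) and $\omega\lesssim1/L$, we obtain
$$U(X_y)-\ln J_y-y\omega F(X_y)=U(X)+yY(X)-\tfrac12\omega\nu y^2+O^*(y^2/L^2).$$
Changing variables from $X$ to $X_y$ then shows that
$$\langle1_{\mathcal A}\,e^{-yY}\rangle_0\le e^{-\omega\nu y^2/2+\Lambda^Cy^2/L^2}\,\langle e^{y\omega F}\rangle_0\le S^Ce^{\Lambda^Cy^2/L^2}.\tag{22}$$
The last step uses the sharp constant in eq. (13). For $b=y\omega$ its leading exponent is exactly $\omega\nu y^2/2$, so the two Gaussian factors cancel.

Define $\delta(X)$ as the largest, over both plates, of $|r_{\mathbf Q}|$ and $|r'_{\mathbf Q}|$ for low $\mathbf Q$, and of $L^{1/2}|\rho_{\mathbf k}|/N$ for $0<k\le2Q_*$. Then, for $\Lambda^CL^{-1/2}\le\eta\le1$,
$$P_0(\delta>\eta)\le S^C\exp(-\eta^2L/\Lambda^C).\tag{23}$$
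For $r$, use $r_{\mathbf Q}\lesssim L^{1/2}|Y_{\mathbf Q}|$ and eq. (22) with $y=\pm\eta L^{3/2}/\Lambda^C$ and $\theta=0,\pi/2$. The other two quantities are $\lesssim L^{-1/2}$ whenever all these $|\rho_{\mathbf k}|$ are at most $L$, and eq. (20) bounds the probability that this fails.

## Validity of the dynamical Debye-Hückel approximation

We can now compare the interacting plates with the linear theory.

**Result 2.** *Suppose that both plates screen. There is an exponent $\kappa$ such that, for large $L$ and $\Lambda^4L\le t\le L^2/\Lambda^{2\kappa}$, the true force $\mathbf f(t)$ and $\mathbf f^{\rm G}$ can be realised on one probability space with*
$$\big\langle|L\mathbf f(t)-L\mathbf f^{\rm G}|^p\big\rangle^{1/p}\le C_p\,\Lambda^\kappa\,\frac{\sqrt t}L\qquad\text{for every }p\ge1.\tag{24}$$

For the proof set $\eta=\Lambda^\kappa\sqrt t/L$, which lies in the range of eq. (23) for large $\kappa$. Let $\psi$ denote the vector of all low modes. Let $\tau$ be the smaller of $t$ and the first time at which $\|\psi\|\ge R_*$. The threshold $R_*$ is a power of $\Lambda$, chosen below independently of $\kappa$.

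*The remainders stay small when the plates interact.* Let $\mathcal T$ be the total time before $\tau$ during which $\delta>\eta$. Without $W$ the law $P_0$ is stationary. For any fixed $C'$, the event $\mathcal T>S^{-C'}$ then has probability at most $S^{C'}t\,P_0(\delta>\eta)$.

By eq. (2), the force exerted on one ion by the other plate is $\lesssim R_*L^{-3/2}$ before $\tau$. Thus $|\nabla W|^2\lesssim R_*^2/L$. Let $Z$ be the Girsanov density, up to time $\tau$, of the true dynamics with respect to the dynamics without $W$. Its mean square under the latter is at most
$$\exp\Big[\sup\int_0^\tau\sum_\alpha\tfrac12\beta_\alpha^2D_\alpha|\nabla_\alpha W|^2\,ds\Big]\le\exp(\Lambda^CR_*^2\,t/L).$$
The Cauchy-Schwarz inequality and eq. (23) give, for the true dynamics,
$$\mathrm{Prob}(\mathcal T>S^{-C'})\le S^C\exp\big[(\Lambda^CR_*^2-\Lambda^{2\kappa-C})\,t/L\big].\tag{25}$$
This is negligible once $\kappa$ is large enough. Since $\delta\le S^C$ always, we can choose $C'$ so that the exceptional times contribute at most $1/S$ to the time integrals of $\delta$ and $\delta^2$.

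*The noise is almost Gaussian.* In real coordinates, let $\Sigma$ be the covariance rate (9) of the low modes, and let $\Sigma_0$ be its constant part $\mathbf Q=\mathbf Q'$. Then $\|\Sigma-\Sigma_0\|\lesssim\delta L^{-3/2}$ and $\Sigma_0\ge1/\Lambda^CL$. Hence
$$\|\Sigma^{1/2}-\Sigma_0^{1/2}\|\le\|\Sigma_0^{-1/2}\|\,\|\Sigma-\Sigma_0\|\lesssim\delta/L.$$
A continuous martingale with covariance rate $\Sigma$ can be written $dM=\Sigma^{1/2}d\mathbf B$, with $\mathbf B$ a Brownian motion on an enlarged probability space [16]. Put $m=M-\Sigma_0^{1/2}\mathbf B$. Outside the event in eq. (25), the quadratic variation of $m$ up to $\tau$ is $\lesssim\eta^2t/L^2\le\eta^2$. The exponential martingale inequality gives $\sup_{s\le\tau}\|m(s)\|\lesssim\eta$, except with negligible probability.

*The modes follow the linear equation.* Write the square bracket in eq. (7) as $\mathsf M\psi$, and note that $\|\mathsf M\|\lesssim1/L$. Conjugate each $2\times2$ block of $\mathsf M$ by $\mathrm{diag}(\sqrt{v_1},\sqrt{v_2})$. Its Hermitian part is then at least
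$$\min(\gamma_1,\gamma_2)(1-e^{-QL})\ge1/C\ell^2L.$$
Therefore $\|e^{-\mathsf Ms}\|\le Ce^{-s/C\ell^2L}$.

Let $\phi$ solve $d\phi=-\mathsf M\phi\,ds+\Sigma_0^{1/2}d\mathbf B$, with an independent stationary initial value. Then
$$d(\psi-\phi)=-\mathsf M(\psi-\phi)\,ds-\gamma(r+r')\,ds+dm.$$
Solve this equation and integrate the last term by parts. The two previous steps give, for $s\le\tau$ and except with negligible probability,
$$\|\psi(s)-\phi(s)\|\le Ce^{-s/C\ell^2L}\,\|\psi(0)-\phi(0)\|+\Lambda^C\eta.\tag{26}$$
The constants here do not depend on $R_*$.

By eq. (20), $\|\psi(0)\|\lesssim1$ except with negligible probability. The same holds for $\sup_{s\le t}\|\phi(s)\|$, by Gaussian tail bounds on each of at most $L^2$ unit time intervals. Equation (26) then gives $\|\psi\|\le\Lambda^C$ up to $\tau$. We choose $R_*$ larger than this bound, and then choose $\kappa$ as required by eq. (25). It follows that $\tau=t$ except with negligible probability.

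*The forces agree.* For $t\ge\Lambda^4L$ the first term of eq. (26) is negligible, so $\|\psi(t)-\phi(t)\|\lesssim\eta$. Replacing $\Delta$ by its far-field value (12) changes the covariance of $\phi$ by $O^*(L^{-2})$. It thus changes the square root of the covariance, and so the Gaussian vector, by $O^*(L^{-1})$.

Equation (4) now gives $L(\mathbf f-\mathbf f^{\rm G})\lesssim\eta$ outside an event of negligible probability. That event contributes negligibly to every moment, because $|\mathbf f|\le S^C$ always and $\mathbf f^{\rm G}$ is a quadratic form in Gaussian variables. Increasing $\kappa$ to absorb the remaining powers of $\Lambda$ proves eq. (24).

## The average value of the force

Let $L\to\infty$ with $t=L^\sigma$ for any $1<\sigma<2$, and let $\ell\to\infty$ more slowly than any power of $L$. By eq. (24), each cumulant of $L\mathbf f$ differs from that of $L\mathbf f^{\rm G}$ by at most $L^{\sigma/2-1+o(1)}$. Sums over $\mathbf Q$ become $S\int d\mathbf Q/(2\pi)^2$. Below, $\simeq$ denotes the leading term in this limit for the full nonlinear dynamics.

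Equations (4) and (10) give $\langle\mathbf f^{\rm G}\rangle=-T_*\sum_{\mathbf Q}n\,(Q,\Delta\mathbf Q)$. Put $x=1/(1+\Delta^2)$, so that $n=\sum_{j\ge1}x^je^{-2jQL}$. Integrating over $Q$ gives
$$\langle f_\perp\rangle\simeq-\frac{ST_*}{8\pi L^3}\,\overline{\mathrm{Li}_3(x)},\qquad\langle\mathbf f_\parallel\rangle\simeq-\frac{ST_*}{8\pi L^3}\,\overline{\hat{\mathbf Q}\,\Delta\,\mathrm{Li}_3(x)}.\tag{27}$$
Here $\mathrm{Li}_s(x)=\sum_{j\ge1}x^j/j^s$, and the bar is an average over the direction of $\mathbf Q$.

Without relative drift, $x=1$ and
$$\langle f_\perp\rangle\simeq-\frac{S\zeta(3)}{8\pi L^3}\,\frac{v_1T_2+v_2T_1}{v_1+v_2}.\tag{28}$$
This is the formula obtained by linearisation in [3]. For $T_1=T_2$, eq. (27) is the far-field limit of the force integrals of [4]. Both are therefore asymptotically exact at finite coupling. When a temperature difference and a drive act together, the same $T_*$ controls the attraction and the drag.

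The velocities in $T_*$ contain the bare diffusion constants, and $a$ and $u_s$ have disappeared. The reason is that the forces between ions of one plate cancel in pairs, so they cannot change its total current. This cancellation produces the finite differences in eq. (18).

## Force fluctuations

For a complex Gaussian vector with covariance $\mathsf C$ and a small Hermitian matrix $\mathsf A$, one has $\langle e^{\phi^\dagger\mathsf A\phi}\rangle=1/\det(1-\mathsf{CA})$. Equation (10) gives $\det\mathsf C=T_1T_2+nT_*T^*$, where $T^*=T_1+T_2-T_*$. Applying this to each pair $\pm\mathbf Q$ in eq. (4), we find for small $\boldsymbol\xi=(\xi_\perp,\boldsymbol\xi_\parallel)$
$$\begin{aligned}\ln\big\langle e^{\boldsymbol\xi\cdot\mathbf f^{\rm G}}\big\rangle=-\frac12\sum_{\mathbf Q\ne0}\ln\Big\{&1+2nT_*\big(\xi_\perp Q+\Delta\,\boldsymbol\xi_\parallel\cdot\mathbf Q\big)\\&-e^{-2QL}\,(T_1T_2+nT_*T^*)\big[\xi_\perp^2Q^2+(\boldsymbol\xi_\parallel\cdot\mathbf Q)^2\big]\Big\}.\end{aligned}\tag{29}$$
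By Result 2, this generates all far-field cumulants of the true force. At fixed $\ell$ it also determines the limiting distribution of $L\mathbf f$, which is not Gaussian.

At second order we obtain
$$\langle f_\perp^2\rangle_c\simeq\frac{3S}{16\pi L^4}\Big\{T_1T_2+T_*T^*\,\overline{[\mathrm{Li}_4(x)/x-1]}+2T_*^2\,\overline{[\mathrm{Li}_3(x)-\mathrm{Li}_4(x)]}\Big\},\tag{30}$$
$$\langle f_\perp\mathbf f_\parallel\rangle_c\simeq\frac{3ST_*^2}{8\pi L^4}\,\overline{\hat{\mathbf Q}\,\Delta\,[\mathrm{Li}_3(x)-\mathrm{Li}_4(x)]}.\tag{31}$$
For $x=1$, eq. (30) reduces to the far-field variance of [3]. Equation (31) shows that a relative drift correlates the normal and lateral forces.

Without drift these forces are uncorrelated, as noted in [3], but they are not independent. For either lateral component $i$, the third order of eq. (29) gives
$$\langle f_\perp f_{\parallel,i}^2\rangle_c\simeq-\frac{3ST_*}{8\pi L^5}\Big\{[\zeta(5)-1]\,T_1T_2+[1+\zeta(4)-2\zeta(5)]\,T_*T^*\Big\},\tag{32}$$
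$$\langle f_\perp^3\rangle_c\simeq6\langle f_\perp f_{\parallel,i}^2\rangle_c-\frac{3ST_*^3}{2\pi L^5}\,[\zeta(3)-3\zeta(4)+2\zeta(5)].\tag{33}$$
Both are negative at all temperatures. The normal force is skewed towards attraction, and large lateral forces tend to coincide with stronger attraction.

## Conclusions

We have derived the far-field statistics of the non-equilibrium Casimir force between Brownian conductors directly from the particle dynamics. Screening by each isolated plate is enough to make the linear theory asymptotically exact for every cumulant. For ions with $1-e^{-u}$ positive definite we proved screening at all densities, so for them no hypothesis remains.

The result has three limits. First, outside this class the inequality (13) is an assumption, and point charges and hard cores are not covered. Second, the aspect ratio $\ell$ may grow at most as a small power of $L$. Third, the estimate ends just short of the diffusion time. That is longer than the charge relaxation time by a factor that diverges with $L$, but reaching $t=\infty$ at fixed $L$ would need a mixing estimate that we do not have.

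A natural extension is to plates with several mobile species. Internal forces then contribute to the current, and we expect the $v_\alpha$ to be replaced by the true sheet conductivities divided by $\epsilon$. The present argument does not establish this.
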